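\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem{question}[teo]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\Hr}{\mathbb H}
\newcommand{\de}{\partial}
\newcommand{\ps}{{\sf Psh}}
\newcommand{\M}{\mathcal M_p}
\newcommand{\Pp}{\mathcal P_p}
\newcommand{\Rs}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Om}{\Omega_{D,p}}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\begin{document}
\title[Uniqueness of the pluricomplex Poisson kernel]{The uniqueness problem for the pluricomplex Poisson kernel}
\author{Claude}
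\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Pluripotential theory replaces the Laplacian by the complex Monge-Amp\`ere operator, and one of its recurring tasks is to decide which parts of the classical theory survive the loss of linearity. The Green function survives intact. By results of Lempert \cite{Le} and Demailly \cite{De}, the homogeneous equation on a bounded hyperconvex domain has exactly one solution with zero boundary values and a prescribed logarithmic pole.

The corresponding problem with the pole on the boundary is much less understood. Let $D\subset\C^n$, $n\geq2$, be a bounded strongly pseudoconvex domain with smooth boundary, let $p\in\de D$, and denote by $\M$ the set of solutions of
\begin{equation}\label{MA}
\begin{cases}
u\in\ps(D)\cap L^\infty_{loc}(D)\\
(dd^cu)^n=0\quad\hbox{in }D\\
\lim_{z\to q}u(z)=0\quad\hbox{for all }q\in\de D\setminus\{p\}.
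\end{cases}
\end{equation}
In the unit disc the negative solutions are multiples of the Poisson kernel. For strongly convex $D$, Bracci and Patrizio \cite{BP} used complex geodesics to construct a solution $\Om$, the {\sl pluricomplex Poisson kernel}. Bracci, Patrizio and Trapani \cite{BPT} proved that it has a Phragm\'en-Lindel\"of extremal property, that up to sign it is the normal derivative of the Green function, and that it yields a reproducing formula. They also found its non-tangential behavior:
\begin{equation}\label{nt}
\lim_{t\to1}(1-t)\,\Om(\gamma(t))=-2\Re\langle\gamma'(1),\nu_p\rangle^{-1}
\end{equation}
for every smooth curve $\gamma$ in $D$ which reaches $p=\gamma(1)$ transversally. Here $\nu_p$ is the outer unit normal. The kernel has since been constructed on strongly linearly convex domains \cite{HW}, on strongly pseudoconvex domains \cite{BST} and on convex domains of finite type \cite{ABF}.

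It is known that $u\in\M$ equals $\Om$ if $u/\Om\to1$ as $z\to p$ {\sl without restriction} (\cite[Theorem 7.1]{BPT}, \cite{BST}). In \cite[Question 7.6]{BPT} it was asked whether every solution is a multiple of $\Om$, and the question was raised again in \cite{HW} and \cite{BST} for solutions with a simple non-tangential pole. X. Wang \cite{Wa} recently gave a negative answer in the unit ball. In his examples $u/\Om$ has different limits along different non-tangential lines. This leaves open whether \eqref{nt} determines the kernel, which condition does if \eqref{nt} does not, and what the general solution is.

In this paper we answer these three questions on every strongly pseudoconvex domain. Call $u$ {\sl tempered} if $|u|\leq C\delta^{-N}$ for some $C$ and $N$, where $\delta$ is the distance from $\de D$. Let $r$ be a strictly plurisubharmonic defining function with $|\nabla r(p)|=1/2$, and let $F_p$ be its Levi polynomial at $p$.

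\begin{teo}\label{main}
A function $u\in\M$ equals $\Om$ if and only if it is tempered and $u|F_p|^2/r$ has admissible limit $1$ at $p$, in the sense of Kor\'anyi and Stein. For every $D$ and $p$ this becomes false if admissible limits are replaced by non-tangential ones, and also if polynomial growth is replaced by any prescribed superpolynomial growth.
\end{teo}

The uniqueness comes from a general fact about the Monge-Amp\`ere operator. For tempered functions, the Bedford-Taylor comparison principle remains valid when the boundary inequality is assumed only along admissible regions (Theorem \ref{comparison}). Growth of order $N$ requires regions of aperture comparable to $N^2$, and this order is sharp. We also obtain a positive answer to the question of \cite{BPT} with no prescribed asymptotics: a negative solution which satisfies Harnack's inequality with respect to the Kobayashi distance is a multiple of $\Om$ (Corollary \ref{harnack}).

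Next we classify all the solutions, without any growth condition. The restriction of $u\in\M$ to an analytic disc $\f$ has a Riesz-Herglotz boundary measure. Its singular part $\sigma_\f(u)$ depends only on the germ of $u$ at $p$, and we prove that
\[
u(z)=-\sup\{\|\sigma_\f(u)\|:\ \f:\D\to D\hbox{ holomorphic},\ \f(0)=z\}.
\]
Moreover, every isolated plurisubharmonic singularity at $p$ which is bounded from above has the same residues as exactly one solution (Theorem \ref{herglotz}). Thus the residues identify the solution set of the nonlinear problem \eqref{MA} with a convex cone.

This cone is very large. Solutions which satisfy \eqref{nt} and $C\Om\leq u\leq\Om$ already distinguish all integrally closed ideals of finite codimension in $\mathcal O_{\C^n,0}$ (Theorem \ref{ideals}). There is also a nonzero solution with admissible limit $0$ at {\sl every} boundary point. In fact, for any set $E\subset D$ whose closure meets $\de D$ only at $p$, there is a solution $u\neq\Om$ with $u-\Om\to0$ along $E$ (Theorem \ref{wild}). So, in the absence of a growth condition, no such approach region can replace the unrestricted limit in \cite[Theorem 7.1]{BPT}.

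The paper is arranged as follows. The first section fixes notation and coordinates. In section two we prove the comparison principle, and in section three the classification. Section four contains the characterizations of $\Om$. In sections five and six we construct the two families of examples, which completes the proof of Theorem \ref{main}. The last section extends comparison and uniqueness to convex domains of finite type.

\section{Preliminaries}

Except in Section \ref{convex}, $D$, $p$, $r$ and $\delta$ are as in the introduction, and $r$ is strictly plurisubharmonic near $\overline D$. We write $k_D$ for the Kobayashi distance. The letters $c,C$ denote positive constants which may vary. For $q\in\de D$ the {\sl admissible regions} \cite{St} are
\[
A_\alpha(q)=\{z\in D:|\langle z-q,\nu_q\rangle|+|z-q|^2<\alpha\delta(z)\},\qquad\alpha>1.
\]
An admissible limit at $q$ is a limit within each of them. The Levi polynomial at $q$ is
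\[
F_q(z)=2\de r_q(q-z)-\sum r_{z_jz_k}(q)(z_j-q_j)(z_k-q_k).
\]
If $L_q$ is the complex Hessian of $r$ at $q$, then for $z$ near $q$
\begin{gather}
r(z)=-\Re F_q(z)+L_q(z-q)+O(|z-q|^3),\label{taylor}\\
\Re F_q(z)\geq-r(z)+c|z-q|^2.\label{support}
\end{gather}
For small $c$ the function $\chi_q=r-c|z-q|^2$ is plurisubharmonic, vanishes at $q$, and is negative on $\overline D\setminus\{q\}$.

We use the results of Bedford and Taylor \cite{BT} (see also \cite{Kl}) freely. Their comparison principle says that if $u,v$ are bounded and plurisubharmonic in a bounded open set $G$, $(dd^cu)^n\leq(dd^cv)^n$, and $\limsup(v-u)\leq0$ at $\de G$, then $v\leq u$ in $G$. When $(dd^cu)^n=0$, the function $v$ need not be bounded from below.

By \cite[Theorem 1.1]{BST}, $\Om$ is a continuous negative element of $\M$ which satisfies \eqref{nt}. It is the largest negative plurisubharmonic function for which the upper limit in \eqref{nt} is at most the right hand side, for every $\gamma$.

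Let $\Pp$ be the convex cone of the functions in $\ps(D)$ which are bounded from above, and bounded outside every neighborhood of $p$. The maximum principle on complex lines which miss $p$ shows that $u\leq0$ for all $u\in\M$. Hence $\M\subset\Pp$, and nonzero solutions are negative.

\begin{remark}\label{glue}
A function $v$ with the properties defining $\Pp$, but given only on $D\cap\{|z-p|<2s\}$, agrees near $p$ with an element of $\Pp$. Indeed, let $\ell=A\log(|z-p|/s)$ with $A$ large. Take $v$ where $|z-p|\leq s/2$, take $\ell$ where $|z-p|\geq3s/2$, and take $\max(v,\ell)$ in between. We use the same letter for the extension.
\end{remark}

Choose coordinates $x=(x_1,x')$ centered at $p$, on a small neighborhood $U$, so that $x_1=F_p$ and
\[
r=-\Re x_1+|x'|^2+O(|x_1||x|+|x|^3).
\]
By \eqref{support}, $\Re x_1\geq|r|+c|x|^2$ on $D\cap U$. Put
\[
Z=1/x_1,\qquad W=x'/x_1,\qquad\rho=\Re Z-|W|^2,\qquad\Hr=\{\rho>0\}.
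\]
Where $|x'|^2\leq C|x_1|$ we have $r/|F_p|^2=-\rho+O(|Z|^{1/2})$. Hence, for some $C_0$,
\begin{equation}\label{trap}
\{\rho>C_0|Z|^{1/2}\}\subset D\cap U\subset\{\rho>-C_0|Z|^{1/2},\ \Re Z>0\}.
\end{equation}
Let $\Lambda_t(Z,W)=(tZ,\sqrt t\,W)$. A sequence tends to $p$ within an admissible region if and only if it is eventually of the form $\Lambda_{t_k}(a_k)$, with $t_k\to+\infty$ and $a_k$ in a compact subset of $\Hr$. Along non-tangential sequences $W$ is moreover bounded.

\section{An admissible comparison principle}

\begin{teo}\label{comparison}
There is a constant $C_D$ with the following property. Let $u,v\in\ps(D)\cap L^\infty_{loc}(D)$ satisfy $(dd^cu)^n\leq(dd^cv)^n$ and $v-u\leq C\delta^{-N}$, with $N\geq0$. Let $\alpha=C_D(N+1)^2$. If
\[
\limsup_{A_\alpha(q)\ni z\to q}(v(z)-u(z))\leq0\quad\hbox{for all }q\in\de D,
\]
then $v\leq u$ in $D$.
\end{teo}

For subharmonic functions in the disc, maximum principles with restricted approach and a growth condition are classical; see Dahlberg \cite{Da}. They cannot be applied here by slicing, because $v-u$ need not be subharmonic on complex lines. We iterate a growth lemma instead, as is usual for elliptic equations.

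\begin{lemma}\label{chain}
Let $D$ be any domain, let $h>0$ be continuous on $D$, and let $0<\kappa<1$. Suppose that for each $a\in D$ there is a positive definite Hermitian form $Q_a$ such that $B_a=\{Q_a(z-a)<1\}\Subset D$ and $-h(z)-\kappa h(a)Q_a(z-a)$ is plurisubharmonic on $B_a$. Let $u,v\in\ps(D)\cap L^\infty_{loc}(D)$ satisfy $(dd^cu)^n\leq(dd^cv)^n$ and $v(z_0)>u(z_0)$. Then there are points $z_j$ with
\[
z_{j+1}\in B_{z_j},\qquad v(z_j)-u(z_j)\geq c\,e^{\kappa j}h(z_j).
\]
\end{lemma}

\begin{proof}
Suppose that $v(a)>u(a)$ and let $M=\sup_{B_a}(v-u)/h$. The function
\[
\psi=M\big[-h+\kappa h(a)(1-Q_a(z-a))\big]
\]
is plurisubharmonic on $B_a$. We have $\limsup(v+\psi-u)\leq0$ at $\de B_a$ and $(dd^c(v+\psi))^n\geq(dd^cu)^n$. Hence $v+\psi\leq u$ in $B_a$. At $a$ this gives $(v-u)(a)/h(a)\leq(1-\kappa)M$. Since $1-\kappa<e^{-\kappa}$, at some point of $B_a$ the quotient $(v-u)/h$ is at least $e^\kappa$ times its value at $a$. Now iterate.
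\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Take $h=\sqrt{|r|}$ and
\[
Q_a(X)=A\left(\frac{|\de r_a(X)|^2}{|r(a)|^2}+\frac{|X|^2}{|r(a)|}\right).
\]
If $A\geq1$ is large, then $|r-r(a)|\leq|r(a)|/2$ on $B_a$. The Levi form of $-h$ at $z$ is
\[
\frac{L_z(X)}{2|r|^{1/2}}+\frac{|\de r_z(X)|^2}{4|r|^{3/2}}.
\]
For $z\in B_a$ we have $|\de r_a(X)|^2\leq2|\de r_z(X)|^2+C|r(a)||X|^2$, so this Levi form is at least $\kappa h(a)Q_a(X)$, with $\kappa\in(0,1)$ depending only on $D$.

Suppose that $v(z_0)-u(z_0)>\e>0$. Apply Lemma \ref{chain} to $u$ and $v-\e$, and put $h_j=h(z_j)$. Then $v(z_j)-u(z_j)>\e$ for all $j$, and the growth condition gives $h_j^{2N+1}\leq Ce^{-\kappa j}$. With $\tau=\kappa/(2N+2)$, the positive sequence $e^{\tau j}h_j$ tends to zero. Hence there are infinitely many $j$ such that
\begin{equation}\label{record}
h_i\leq e^{-\tau(i-j)}h_j\quad\hbox{for all }i\geq j.
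\end{equation}
Since $|z_{i+1}-z_i|\leq h_i$, the points $z_i$ converge to some $q\in\de D$. For $j$ as in \eqref{record}, let $s=\sum_{i\geq j}h_i\leq2h_j/\tau$. For $i\geq j$ we have $|z_i-q|\leq s$ and $|\de r_{z_i}(z_{i+1}-z_i)|\leq h_i^2$. Therefore
\[
|\de r_q(q-z_j)|+|q-z_j|^2\leq\sum_{i\geq j}(h_i^2+Csh_i)+s^2\leq C\tau^{-2}|r(z_j)|,
\]
where $C$ depends only on $D$. These $z_j$ lie in $A_\alpha(q)$ if $C_D$ is large, which contradicts the hypothesis.
\end{proof}

Since solutions of \eqref{MA} are nonpositive, we obtain:

\begin{cor}\label{onepoint}
Let $u,v\in\M$, with $|u|\leq C\delta^{-N}$, and let $\alpha=C_D(N+1)^2$. If $v\leq u$ at the points of $A_\alpha(p)$ close to $p$, then $v\leq u$ in $D$.
\end{cor}

\section{Residues along analytic discs}

Let $v\in\Pp$, $v\leq M$, and let $\f:\D\to D$ be holomorphic. Denote by $m$ the normalized arc length on $\de\D$ and by $P[\,\cdot\,]$ the Poisson integral. The Riesz-Herglotz theorem gives
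\begin{equation}\label{riesz}
M-v\circ\f=G+P[f\,dm]+P[\sigma],
\end{equation}
where $G$ is a Green potential, $0\leq f\in L^1(m)$, and $\sigma\geq0$ is a singular measure. We call $\sigma_\f(v)=\sigma$ the {\sl residue} of $v$ along $\f$, and write $\|\sigma\|$ for its mass.

The means of $G$ on $|\zeta|=s$ tend to $0$ as $s\to1$, so $f\,dm+\sigma$ is the weak limit of $(M-v\circ\f(s\zeta))\,dm$. It follows that $\sigma_\f$ is additive and positively homogeneous, and that $v\leq v'+C$ implies $\sigma_\f(v)\geq\sigma_\f(v')$. In particular, residues depend only on the germ at $p$. We say that $v,v'\in\Pp$ are {\sl equivalent} if $\sigma_\f(v)=\sigma_\f(v')$ whenever $\f(0)$ lies outside a fixed pluripolar set.

\begin{teo}\label{herglotz}
Every $u\in\M$ satisfies
\begin{equation}\label{formula}
u(z)=-\sup_{\f(0)=z}\|\sigma_\f(u)\|\quad\hbox{for all }z\in D.
\end{equation}
Every $v\in\Pp$ is equivalent to exactly one element of $\M$, namely
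\[
\Rs(v)=\big(\sup\{w\in\ps(D):w\leq0,\ w-v\hbox{ is bounded from above}\}\big)^*.
\]
\end{teo}

Here the star denotes upper semicontinuous regularization. The envelope $\Rs(v)$ is Rashkovskii's residual function \cite{Ra}. The use of analytic discs to describe envelopes and boundary values goes back to Poletsky \cite{Po}. We need two lemmas.

\begin{lemma}\label{envelope}
If $v\in\Pp$, then $\Rs(v)\in\M$ and $\Rs(v)\geq v-\sup v$. If $u\in\M$, then $\Rs(u)=u$.
\end{lemma}

\begin{proof}
We may assume $\sup v=0$. Let $v_j\geq v$ be the largest plurisubharmonic minorant of $\min(v+j,0)$. Then $v_j$ increases to $\Rs(v)$ outside a pluripolar set. On a given ball $B\Subset D$ the obstacle vanishes for large $j$, so $(dd^cv_j)^n=0$ on $B$ by balayage. By monotone convergence, $(dd^c\Rs(v))^n=0$.

Let $q\in\de D\setminus\{p\}$, and let $B$ be a small ball about $q$. For large $A$ we have $A\chi_q\leq v$ near $D\cap\de B$. The function equal to $\max(v,A\chi_q)$ in $D\cap B$ and to $v$ elsewhere is a competitor for $\Rs(v)$. Hence $\Rs(v)\to0$ at $q$.

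Finally, let $u\in\M$ and let $w$ be a competitor for $\Rs(u)$. For $\e>0$ the inequality $w+\e\log(|z-p|/{\rm diam}\,D)-\e\leq u$ holds outside a compact subset of $D$, and so everywhere. Thus $w\leq u$.
\end{proof}

The next lemma is the standard gluing step of disc theory (\cite{Po}, \cite{BS}). We include its proof because we need the approximation statement. A {\sl closed disc} is a map into $D$ which is holomorphic near $\oD$.

\begin{lemma}\label{discs}
Let $F\leq0$ be upper semicontinuous on $D$, and suppose that its largest plurisubharmonic minorant $u$ is locally bounded. Let $\f$ be a closed disc with $\int u\circ\f\,dm<b$. Then $\f$ is a locally uniform limit on $\D$ of closed discs $\psi$ with $\psi(0)=\f(0)$ and $\int F\circ\psi\,dm<b$.
\end{lemma}

\begin{proof}
Poletsky's theorem \cite{Po} says that $u(z)$ is the infimum of $\int F\circ g\,dm$ over closed discs $g$ with $g(0)=z$. By upper semicontinuity, polynomial discs suffice. Choose a continuous function $\beta>u\circ\f$ on $\de\D$ with $\int\beta\,dm<b$. By compactness, $\de\D$ can be divided into finitely many closed arcs $I_l$, with polynomial maps $g_l$ vanishing at $0$, such that for $\zeta\in I_l$ the map $\f(\zeta)+g_l$ is a closed disc and $\int F(\f(\zeta)+g_l)\,dm<\beta(\zeta)$.

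For $\zeta\in I_l$ put $g(\zeta,\tau)=g_l(\chi(\zeta)\tau)$. Here $\chi:\de\D\to[0,1]$ is continuous, vanishes at the ends of the arcs, and equals $1$ outside a set of small measure. Then $\f(\zeta)+g(\zeta,\tau)\in D$ on $\de\D\times\oD$, and
\[
\iint F(\f(\zeta)+g(\zeta,\tau))\,dm(\zeta)\,dm(\tau)<b.
\]
Both properties persist when the finitely many coefficients of $g(\zeta,\cdot)$ are approximated uniformly by Laurent polynomials in $\zeta$. After this approximation, for large $k$ and all $|\tau|=1$ the maps $\f(\zeta)+g(\zeta,\tau\zeta^k)$ are closed discs with center $\f(0)$. They tend to $\f$ locally uniformly on $\D$ as $k\to\infty$. Averaging over $\tau$ shows that, for each $k$, one of them satisfies the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{herglotz}]
Let $u\in\M$. By \eqref{riesz} with $M=0$, we have $u(\f(0))\leq-\|\sigma_\f(u)\|$. For the converse, fix $b>u(z)$ and let $F_j=\min(u+j,0)$. By Lemma \ref{envelope}, $u$ is the largest plurisubharmonic minorant of each $F_j$.

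Starting from $\f_0\equiv z$, we construct closed discs $\f_j$ with center $z$ and $\int F_j\circ\f_j\,dm<b$. Given $\f_j$, choose $s_j\in(1-2^{-j},1)$, larger than the previous radii, with
\[
\int F_j\circ\f_j(s_j\zeta)\,dm<b.
\]
This inequality and the inclusion $\f_j(s_j\oD)\subset D$ are stable under small uniform perturbations on $s_j\oD$. Since $u\leq F_j$, Lemma \ref{discs} gives $\f_{j+1}$ as close to $\f_j$ on $s_j\oD$ as we wish. We can thus arrange that $\f_j$ converges to a holomorphic $\f:\D\to D$ with $\int F_j\circ\f(s_j\zeta)\,dm<b$ for all $j$. Apply \eqref{riesz} to $u$ with $M=0$. By Jensen's inequality,
\[
-b<\int(-u\circ\f(s_j\zeta)-j)^+dm\leq\int G(s_j\zeta)\,dm+\int(f-j)^+dm+\|\sigma_\f(u)\|.
\]
The two integrals on the right tend to zero. This proves \eqref{formula}. In particular, equivalent solutions agree almost everywhere, and so everywhere.

Now let $v\in\Pp$ with $\sup v=0$, and let $v_j$ be as in Lemma \ref{envelope}. There is a plurisubharmonic $\ell\not\equiv-\infty$ such that $v_j\to\Rs(v)$ on $\{\ell>-\infty\}$. Let $\ell(\f(0))>-\infty$, so that $\ell\circ\f$ is finite almost everywhere in $\D$. From $v_j\leq\min(v+j,0)$ we get $v_j\circ\f\leq-P[\sigma_\f(v)]$. Therefore $\Rs(v)\circ\f\leq-P[\sigma_\f(v)]$ almost everywhere, and by subharmonicity everywhere. Thus $\sigma_\f(\Rs(v))\geq\sigma_\f(v)$. The opposite inequality follows from $\Rs(v)\geq v$.
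\end{proof}

The operation $(u,u')\mapsto\Rs(u+u')$ therefore adds residues, and it makes $\M$ a convex cone with cancellation. We record the case used below.

\begin{cor}\label{sum}
If $u\in\M$ is nonzero, then the solutions $u_\lambda=\Rs(\Om+\lambda u)$, $\lambda\geq0$, are pairwise distinct, and $\Om+\lambda u\leq u_\lambda\leq\Om=u_0$.
\end{cor}

\begin{proof}
The inequalities follow from Lemma \ref{envelope}. By \eqref{formula}, every point is the center of a disc with $\sigma_\f(u)\neq0$. Hence the functions $\Om+\lambda u$ are pairwise inequivalent.
\end{proof}

\section{Characterizations of the kernel}

For a function $v$ on $D$ put $v_t=t^{-1}v\circ\Lambda_t$. By \eqref{trap}, $v_t$ is defined on any given compact subset of $\Hr$ when $t$ is large.

\begin{lemma}\label{upper}
Let $v\in\ps(D)$ be negative, and let $c\geq0$. If $v(t,W)/t\to-c$ as $t\to+\infty$ for each $W\in\C^{n-1}$, then $v_t\leq-c\rho+o(1)$ locally uniformly on $\Hr$.
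\end{lemma}

\begin{proof}
Let $A=3C_0$. By \eqref{trap}, the map $\Psi(Z,W)=(Z+A\sqrt Z,W)$ sends $\{\rho>A^2\}$ into $D$. On each half-plane $\Re Z>A^2+|W|^2$, the classical Phragm\'en-Lindel\"of theorem \cite[Lemma 5.2]{BPT} gives $v\circ\Psi\leq-c(\rho-A^2)$. The conclusion follows because $\Lambda_t^{-1}\Psi\Lambda_t$ tends to the identity.
\end{proof}

\begin{prop}\label{asymptotic}
The kernel $\Om$ is tempered, and $\Om|F_p|^2/r$ has admissible limit $1$ at $p$.
\end{prop}

\begin{proof}
The assertion about the limit means that $(\Om)_t\to-\rho$ locally uniformly on $\Hr$. The upper bound follows from \eqref{nt} and Lemma \ref{upper}. The function $v=-\rho-2C_0\Re\sqrt Z$ is plurisubharmonic and negative on $D\cap U$, and it satisfies \eqref{nt}. By Remark \ref{glue} and the extremal property, $\Om\geq v-C$ near $p$. This gives the lower bound, and also $|\Om|\leq C|Z|\leq C/\delta$ near $p$.
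\end{proof}

\begin{teo}\label{unique}
Let $u\in\M$ be nonzero and tempered. The following are equivalent:
\begin{enumerate}
\item $u$ is a constant multiple of $\Om$;
\item $u/\Om$ has a finite admissible limit at $p$;
\item $u(z_k')/u(z_k)\to1$ whenever $z_k\to p$ in an admissible region and $k_D(z_k,z_k')\to0$.
\end{enumerate}
\end{teo}

\begin{proof}
Clearly (1) implies (2). If $u/\Om$ has admissible limit $c$, Corollary \ref{onepoint} gives $(c+\e)\Om\leq u$ for all $\e>0$. In particular $c>0$. The same corollary gives $u\leq(c-\e)\Om$ for $0<\e<c$. So (2) implies (1).

The Kobayashi metric is at least $c(|\de r(X)|/|r|+|X|/|r|^{1/2})$, see \cite{Gr}, \cite{JP}. Near $p$ we have $|dF_p(X)|\leq2|\de r(X)|+C|z-p||X|$. By \eqref{support}, the differentials of $\log|r|$ and $\log|F_p|$ are thus bounded in this metric near $p$. Hence (1) implies (3), by Proposition \ref{asymptotic}.

Assume (3). Holomorphic maps decrease the Kobayashi distance, so
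\begin{equation}\label{equi}
u_{t_k}(a_k')/u_{t_k}(a_k)\to1\quad\hbox{if }t_k\to\infty\hbox{ and }a_k,a_k'\to a\in\Hr.
\end{equation}
By the theorem of Ahlfors and Heins \cite{AH}, if $v$ is negative and subharmonic in a right half-plane, then $v(t)/t$ has a finite limit as $t\to+\infty$ outside a set of finite logarithmic length. Apply it to $u\circ\Psi(\cdot,0)$, with $\Psi$ as in Lemma \ref{upper}, and call the limit $-c$. By \eqref{equi} the exceptional set can be removed, and $u_t(a_t)\to-c$ whenever $a_t\to(1,0)$. In particular $u(t,W)/t\to-c$ for each $W$. Lemma \ref{upper} and Corollary \ref{onepoint} now give $u\leq c\,\Om$.

Since $\Hr$ is connected, \eqref{equi} also shows that $u_t$ stays bounded on each compact set as $t\to\infty$. Let $\alpha$ be the aperture given by Corollary \ref{onepoint} for $u$, and let $M<\infty$ be the upper limit of $u/\Om$ at $p$ within $A_\alpha(p)$. Then $u\geq M\Om$ in $D$. It remains to exclude $M>c$.

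Suppose that $c<M'<M$. There are $t_k\to\infty$ and $a_k\to a=(Z_0,W_0)\in\Hr$ with $u_{t_k}(a_k)\to-M\rho(a)$. For large $t$ we have $u_t\geq-M'\rho$ on a fixed neighborhood of $(1,0)$. By dilation, the same holds on a neighborhood $V$ of $(Z_1,W_0)$, if $Z_1\neq Z_0$ is real and large.

Take a disc $\Delta\Subset\{\Re Z>|W_0|^2\}$ containing $Z_0$ and $Z_1$, and let $g>0$ be its Green function with pole $Z_1$. Choose a small disc $\Delta'$ about $Z_1$ and a small ball $B$ about $W_0$, so that $\Delta\times B\Subset\Hr$ and $\Delta'\times B\Subset V$. The function
\[
\phi=-M\rho-M|W-W_0|^2+\e g(Z)
\]
is pluriharmonic on $Y=(\Delta\setminus\overline{\Delta'})\times B$. For small $\e>0$ it is at most $-M'\rho$ on $\de\Delta'\times\overline B$, and at most $-M\rho$ on the rest of $\de Y$. Since $u_t\geq-M\rho-o(1)$ near $\overline Y$, comparison gives $u_t\geq\phi-o(1)$ on $Y$. Evaluating at $a_k$, we get $\e g(Z_0)\leq0$, a contradiction.
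\end{proof}

\begin{cor}\label{harnack}
Let $u\in\M$ be nonzero. If $\log|u|$ is uniformly continuous for $k_D$, in particular if Harnack's inequality $|u(z)|\leq e^{Ck_D(z,z')}|u(z')|$ holds on $D$, then $u$ is a multiple of $\Om$.
\end{cor}

\begin{proof}
Fix $o\in D$. Since $k_D$ is a length distance and $k_D(o,z)\leq C+\frac12\log(1/\delta(z))$, the function $u$ is tempered. It clearly satisfies (3).
\end{proof}

On strongly convex domains $-\log|\Om|$ is, up to normalization, a Busemann function (\cite{BP}, \cite{BPT}). There Harnack's inequality is therefore necessary as well.

\section{Non-tangential versus admissible limits}

The next theorem transplants interior singularities to the boundary.

\begin{teo}\label{ideals}
To each proper ideal $I\subset\mathcal O_{\C^n,0}$ of finite codimension one can associate $u_I\in\M$ such that $C_I\Om\leq u_I\leq\Om$ and $u_I/\Om$ has non-tangential limit $1$ at $p$. Ideals with different integral closures give different solutions.
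\end{teo}

\begin{proof}
Let $f=(f_1,\dots,f_m)$ be polynomial generators of $I$ of degree at most $d$, among which are all the monomials of degree $d$. Fix a unit vector $e\in\C^{n-1}$. On $D\cap U$ put
\[
\Pi=(\exp(-Z),\,W-Z^{1/4}e),\qquad\psi_I=\log|f\circ\Pi|-d\log|Z|.
\]
We have $\exp(-\Re Z)\leq|\Pi|\leq C|Z|^{1/2}$ and $|f\circ\Pi|\geq c|\Pi|^d$. Hence $-C|Z|\leq\psi_I\leq C$. Extend $\psi_I$ by Remark \ref{glue} and let $u_I=\Rs(\Om+\psi_I)$. By Lemma \ref{envelope},
\[
\Om+\psi_I-C\leq u_I\leq\Om.
\]
Thus $u_I$ is tempered and $u_I/\Om$ is bounded in admissible regions at $p$. Corollary \ref{onepoint} gives $u_I\geq C_I\Om$. Along non-tangential sequences $|\Pi|\to\infty$, so $\psi_I=O(\log|Z|)$ and $u_I/\Om\to1$.

Let $I$ and $J$ have different integral closures. By the valuative criterion \cite{LT}, they have different orders of vanishing $m_I\neq m_J$ along some nonconstant holomorphic arc through $0$. These orders are unchanged by perturbations of high order. We may therefore assume that they are the orders along all the arcs $\tau\mapsto(\tau^k,\lambda(\tau)+b\tau^l)$, where $\lambda(0)=0$ and $b$ varies in the unit ball of $\C^{n-1}$. For large $A$, \eqref{trap} shows that
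\[
Z=\zeta+A\sqrt\zeta,\qquad W=Z^{1/4}e+\lambda(\exp(-Z/k))+b\exp(-lZ/k)
\]
defines maps $\f_b$ of the half-plane $\Re\zeta>A^2$ into $D\cap U$. Along them
\[
\psi_I\circ\f_b=-(m_I/k)\Re\zeta+O(\Re\sqrt\zeta),
\]
and likewise for $J$. The boundary measure of $\Re\sqrt\zeta$ is absolutely continuous, while that of $\Re\zeta$ has an atom at infinity. So $\psi_I$ and $\psi_J$ have different residues along $\f_b$, however the half-plane is identified with $\D$. The points $\f_b(\zeta)$ fill an open set. Hence $\Om+\psi_I$ and $\Om+\psi_J$ are inequivalent, and $u_I\neq u_J$ by Theorem \ref{herglotz}.
\end{proof}

\section{Tangential singularities}

\begin{teo}\label{wild}
\begin{enumerate}
\item Let $E\subset D$ satisfy $\overline E\cap\de D=\{p\}$. There is a nonzero $u\in\M$ such that $u(z)\to0$ as $E\ni z\to p$.
\item Let $N(s)\to+\infty$ as $s\to0$. There is a nonzero $u\in\M$ which is bounded in every $A_\alpha(p)$ and satisfies $|u(z)|\leq C|z-p|^{-N(|z-p|)}$ near $p$.
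\item There is $c_D>0$ such that, for every large $N$, some nonzero $u\in\M$ is bounded in $A_{c_DN^2}(p)$ and satisfies $|u(z)|\leq C|z-p|^{-N}$.
\end{enumerate}
\end{teo}

By Corollary \ref{sum}, each such $u$ produces a continuum of solutions asymptotic to $\Om$ in the region in question. Applying (3) to the pairs $u$, $v=\e\Om$ shows that the order $N^2$ in Theorem \ref{comparison} cannot be lowered.

The idea of the proof is to build a thin analytic strip in $D$ which follows a complex tangential arc of $\de D$ to $p$, and to extend to $D$ the Poisson kernel of the strip with pole at its end. The strip is cut out by an integral along the arc, of the kind used to construct peak functions (see Nagel \cite{Na}).

We work in the coordinates $x=(x_1,x_2,x'')$, where $x''$ is absent if $n=2$. Let $\gamma(t)=(a(t),t,0)$ solve $\de r_{\gamma(t)}(\gamma'(t))=0$, $a(0)=0$. Then $\gamma$ lies in $\de D$ and $a(t)=t^2+O(t^3)$. Let $F_t$ be the Levi polynomial at $\gamma(t)$, computed in these coordinates. From the definition,
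\begin{equation}\label{Ft}
F_t(x)=x_1-2tx_2+t^2+O\big(t|x_1|+t(t+|x|)^2\big).
\end{equation}
Let $\eta>0$ be small, and let $\theta$ be a $C^1$ function on $(0,\eta]$ with
\[
0<\theta\leq\eta,\qquad|t\theta'(t)|\leq1.
\]
The width of the strip will be governed by $\e(t)=t\theta(t)^2$. Note that $|\e'|\leq3\eta$ and $|(\sqrt\e)'|\leq2/\sqrt t$. Define
\[
k_t=\frac{\e(t)^2}{\e(t)^2+F_t},\qquad g(x)=\int_0^\eta\frac{x_1}{x_1+t^2}\,k_t(x)^2\,\frac{dt}{\e(t)}.
\]
Let $\zeta=\zeta(x_2)$ be a conformal map of the symmetric domain
\[
V=\{0<\Re x_2<\eta,\ |\Im x_2|<2\e(\Re x_2)\}
\]
onto $\{|\Im\zeta|<2\}$ which maps $(0,\eta)$ decreasingly onto $\R$. Finally, the {\sl chart at $t$} is
\[
\xi=F_t(x)/\e(t)^2,\qquad w=(x_2-t)/\e(t),\qquad w''=x''/\e(t).
\]

\begin{lemma}\label{scaling}
The function $g$ is holomorphic on $D\cap U$ and satisfies $|g|\leq C\sup_t|k_t|\leq C$ there, with $C$ independent of $\eta$ and $\theta$. As $\eta\to0$, the following limits hold in the chart at $t$, uniformly in $\theta$ and in $t\in(0,\eta/2]$:
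\begin{enumerate}
\item[(a)] $r/\e(t)^2\to r_0=-\Re\xi+|w|^2+|w''|^2$ in $C^1_{loc}$;
\item[(b)] $F_{t+s\e(t)}/\e(t)^2\to\xi-2sw+s^2$ locally uniformly, also in $s\in\R$;
\item[(c)] $\zeta-\zeta(t)\to-w$ locally uniformly on $\{|\Im w|<2\}$;
\item[(d)] $g\to\frac\pi4(1+\xi-w^2)^{-3/2}$ uniformly on each compact subset of $\{r_0<1/2\}$, near which $g$ is holomorphic for small $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
On compact sets of the chart, $x_1-a(t)=O(t\e(t))$. So (a) follows from \eqref{taylor}. Since $\gamma$ is complex tangential, $\de F_t/\de t$ vanishes at $x=\gamma(t)$. Hence (b) follows from Taylor's formula at $(t,\gamma(t))$, whose second order coefficients tend to those in \eqref{Ft}. The domains $(V-t)/\e(t)$ converge to $\{|\Im w|<2\}$, so (c) is Carath\'eodory's kernel theorem.

Let $x\in D\cap U$ and $d=|x_1|^{1/2}$, so that $|x|\leq Cd$. We estimate the integral over $(0,\eta)$ of
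\[
\omega(t)=\left|\frac{x_1}{x_1+t^2}\right|\frac{|k_t|}{\e(t)}\leq\min\Big(1,\frac{d^2}{t^2}\Big)\min\Big(\frac1{\e(t)},\frac{\e(t)}{|F_t|}\Big).
\]
For a suitable $C_1$, \eqref{Ft} gives $|F_t|\geq d^2/2$ when $t\leq d/C_1$, and \eqref{support} gives $|F_t|\geq ct^2$ when $t\geq C_1d$. These two ranges contribute $O(\eta^2)$.

In the remaining interval let $\tau$ be the point closest to $\Re x_2$. On this interval $|F_t|\geq c(t-\tau)^2$, and
\[
\e(t)\leq2\e(\tau)+C\min\big((t-\tau)^2/d,\ \eta^2d\big).
\]
Thus the part where $|t-\tau|\geq R\e(\tau)$ contributes at most $C/R+C\eta$. The part where $|t-\tau|\leq\e(\tau)$ contributes at most $C$. So $\int\omega\leq C$, which proves the first assertion.

Now let $x$ lie in a compact subset of $\{r_0<1/2\}$ in the chart at $t$. Then $x_1/t^2\to1$. For large $R$ and $|t'-t|\geq R\e(t)$, \eqref{support} still gives $\Re F_{t'}\geq c(t'-t)^2$. By the preceding estimates, these $t'$ contribute $O(1/R+\eta)$ to $g$. On the rest of the interval we use (b), noting that $\Re(1+\xi-2sw+s^2)>1/2$. We obtain
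\[
g\to\frac12\int_\R\frac{ds}{(1+\xi-w^2+(s-w)^2)^2}=\frac\pi4(1+\xi-w^2)^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
{\sl Step 1: the tube.} Let $g_0=\frac\pi43^{-3/2}$, $f_1=1-g/g_0$ and $f=(f_1,x'')$. We use the maximum norm for $f$. Fix a small $c_0>0$, and then a sufficiently small $\eta$, both independent of $\theta$. Let $\T$ be the set of points of $D$ near $p$ where $|f_1|<c_0$. The neighborhood of $p$ may depend on $\theta$.

If $x\in\T$, then $|k_{t'}(x)|\geq c$ for some $t'$ by Lemma \ref{scaling}. By \eqref{support}, $x$ lies in a fixed bounded set of the chart at $t'$. By (b), the same is true in the chart at $t=\Re x_2$, which we use from now on; we write $\e=\e(t)$. In particular,
\begin{equation}\label{tube}
ct\leq|z-p|\leq Ct,\qquad\delta\leq Ct^2\theta(t)^4\quad\hbox{on }\T,
\end{equation}
with constants independent of $\theta$. By (c) and $|\e'|\leq3\eta$, for small $t$ and $|\Im\zeta|\leq3/2$ we have
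\begin{equation}\label{zeta}
\log\frac1\e\leq\Re\zeta\leq C_\theta+2\int_t^\eta\frac{ds}{s\theta(s)^2}.
\end{equation}

The limit in (d) is injective in $\xi$, and it equals $g_0$ exactly when $\xi=w^2+2$. At such points $r_0=2(\Im w)^2+|w''|^2-2$. Hence $|\Im\zeta|<1.05$ on $\T$. By (c), (d) and Rouch\'e's theorem, the map $x\mapsto(\zeta,f)$ has a holomorphic inverse $\Phi$, with $\xi$ close to $w^2+2$, defined for
\[
\Re\zeta>s_0,\qquad|\Im\zeta|<1.1,\qquad|f|<c_0\e,
\]
where $s_0$ is large. Every $x\in\T$ with $|f(x)|<c_0\e$ equals $\Phi(\zeta(x_2),f(x))$.

{\sl Step 2: the strip.} By (a), in each chart $r(\Phi(\zeta,0))/\e^2$ is $C^1$-close to $2(\Im\zeta)^2-2$. Therefore
\[
S=\{\zeta:\Phi(\zeta,0)\in D\}=\{\Re\zeta>s_0,\ b_-(\Re\zeta)<\Im\zeta<b_+(\Re\zeta)\},
\]
where $|b_\pm\mp1|+|b_\pm'|<1/100$. Put
\[
b(\zeta)=\min\big(b_+(\Re\zeta)-\Im\zeta,\ \Im\zeta-b_-(\Re\zeta)\big).
\]
If $|f|\leq e^{-3\Re\zeta}$, then by \eqref{zeta} the points $\Phi(\zeta,f)$ and $\Phi(\zeta,0)$ are at distance $O(e^{-2\Re\zeta})$ in the chart. So there is $C_2$ such that, for these $f$,
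\begin{equation}\label{inout}
b(\zeta)>C_2e^{-2\Re\zeta}\ \Longrightarrow\ \Phi(\zeta,f)\in D\ \Longrightarrow\ b(\zeta)>-C_2e^{-2\Re\zeta}.
\end{equation}

The map $J(\zeta)=\zeta+e^{-\zeta}$ moves $s+iy$ by $e^{-s}(\cos y-i\sin y)$, that is, to the right and towards the axis. Since $\sin0.9>3/4$, after increasing $s_0$ we have
\begin{equation}\label{push}
b(\zeta)>-C_2e^{-2\Re\zeta}\ \Longrightarrow\ b(J(\zeta))>\tfrac12e^{-\Re\zeta}>C_2e^{-2\Re J(\zeta)}.
\end{equation}
In particular $J(S)\subset S$, and the orbits of $J$ tend to $\infty$. The domain $S$ is a Jordan domain of the Riemann sphere. Let $H$ map it conformally onto the right half-plane, with $H(\infty)=\infty$. Then $H$ is bounded on bounded subsets of $S$, and Wolff's lemma gives
\begin{equation}\label{wolff}
\Re H\circ J\geq\Re H.
\end{equation}
For $\zeta$ as in \eqref{push} with $\Re\zeta\geq s_0+1$, the hyperbolic distance in $S$ from $s_0+1$ to $J(\zeta)$ is $O(\Re\zeta)$, as one sees by following the axis and then a vertical segment. By Harnack's inequality,
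\begin{equation}\label{growthH}
0<\Re H(J(\zeta))\leq C_\theta e^{C_3\Re\zeta},
\end{equation}
where $C_3\geq1$ is an absolute constant.

{\sl Step 3: the solution.} Let $\T'=\{x\in\T:|f|<e^{-3\Re\zeta}\}$. By \eqref{inout} and \eqref{push}, $H(J(\zeta))$ is holomorphic on $\T'$. Near $p$ define
\[
\psi=\begin{cases}\max\big(\log|f|,\ -\Re H(J(\zeta))-4\Re\zeta\big)&\hbox{on }\T',\\
\log|f|&\hbox{elsewhere.}\end{cases}
\]
Close to the boundary of $\T'$ in $D$ the first entry is the larger one, so $\psi$ is plurisubharmonic. Moreover,
\begin{equation}\label{psi}
\log|1-g/g_0|\leq\psi\leq|g|/g_0,\qquad\psi\geq-C_\theta e^{C_3\Re\zeta}\ \hbox{ on }\T.
\end{equation}
By Remark \ref{glue} we may regard $\psi$ as an element of $\Pp$. Let $u=\Rs(\psi)\geq\psi-C$.

For $\lambda\in\C^{n-1}$ with $|\lambda|<1$, put
\[
\f_\lambda(\zeta)=\Phi\big(J(\zeta),\ \lambda e^{-H(\zeta)-3J(\zeta)}\big).
\]
By \eqref{inout} and \eqref{push}, $\f_\lambda$ maps $S$ into $D$. By \eqref{wolff}, $\psi\circ\f_\lambda\leq-\Re H$ when $\Re\zeta$ is large. Hence $\psi\circ\f_\lambda\leq C-\Re H$ on $S$, and $\psi$ has nonzero residue along $\f_\lambda$, however $S$ is identified with $\D$. The points $\f_\lambda(\zeta)$ fill an open set. By Theorem \ref{herglotz}, $u$ is nonzero.

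{\sl Step 4: the choice of $\theta$.} By \eqref{psi}, $u$ is bounded outside $\T$. If $\theta$ is nondecreasing, then \eqref{zeta} and \eqref{psi} give
\[
|u|\leq C_\theta\,t^{-2C_3/\theta(t)^2}\quad\hbox{on }\T.
\]
By \eqref{tube}, a point of $\T$ can lie in $A_\alpha(p)$ only if $\alpha>c\,\theta(t)^{-4}$. The constant $\theta=(2C_3/N)^{1/2}$ proves (3). A nondecreasing $\theta$ which tends to $0$ sufficiently slowly as $t\to0$ proves (2).

For (1), choose $\theta(t)\leq{\rm dist}(\gamma(t),E\cap U)$; a primitive of a sufficiently small positive continuous function will do. By \eqref{support}, $|k_t|/\e(t)\leq Ct$ on $E\cap U$. Hence $g\to0$ along $E$ by dominated convergence, and so $\psi\to0$ along $E$. For $0<\tau<\eta$ let $G_\tau=\int_0^\tau k_t\,dt/\e(t)$. This function is holomorphic on $D\cap U$, has positive real part, and is bounded away from $p$. On $E\cap U$ we have $|G_\tau|\leq C\tau^2$.

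Since $|k_t|^2\leq\Re k_t$, we have $|g|\leq\Re G_\tau+o(1)$ as $z\to p$ in $D$. So $\psi_\tau=\psi-\Re G_\tau/g_0$, extended by Remark \ref{glue}, has nonpositive upper limit at $p$. For large $A$ the function $\psi_\tau-\tau+A\chi_p$ is negative on $D$, and it is a competitor for $\Rs(\psi)$. Therefore the lower limit of $u$ along $E$ is at least $-C\tau^2-\tau$. Letting $\tau\to0$ proves (1).
\end{proof}

The solutions of Theorems \ref{ideals} and \ref{wild} are locally bounded, as \eqref{MA} requires. We have not proved that they are continuous, and we have determined the critical aperture only up to constants.

\begin{question}
Let $\alpha(N)$ be the infimum of the $\alpha$ for which $0$ is the only $u\in\M$ which is bounded in $A_\alpha(p)$ and satisfies $|u|\leq C\delta^{-N}$. Does $\alpha(N)/N^2$ converge? For the ball, does the limit depend on $n$?
\end{question}

\section{Convex domains of finite type}\label{convex}

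Now let $D$ be a bounded convex domain with smooth boundary of finite type, and fix $o\in D$. We use the following facts from \cite{ABF}. For $q\in\de D$ the limit $b_q(z)=\lim_{w\to q}[k_D(z,w)-k_D(o,w)]$ exists, and the closure of each of its sublevel sets meets $\de D$ only at $q$. The admissible regions at $q$ are now the sublevel sets of $b_q+k_D(o,\cdot)$. The kernel $\Om$ is a negative solution of \eqref{MA}, and $\log|\Om|$ is an affine function of $b_p$. In particular $\Om$ is tempered.

\begin{teo}
Let $u,v\in\ps(D)\cap L^\infty_{loc}(D)$ satisfy $(dd^cu)^n\leq(dd^cv)^n$ and $v-u\leq C\delta^{-N}$. If $v-u$ has nonpositive upper limit in every admissible region at every boundary point, then $v\leq u$. Consequently, a tempered solution $u$ of \eqref{MA} is a multiple of $\Om$ if and only if $u/\Om$ has a finite admissible limit at $p$.
\end{teo}

\begin{proof}
By affine normalization of convex domains \cite{Fr}, there is $s>0$ such that for each $a\in D$ some complex affine automorphism $T_a$ satisfies $T_a(a)=0$ and
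\[
\{|z|<4s\}\subset T_a(D)\subset\{\Re z_j<1,\ j=1,\dots,n\}.
\]
By monotonicity, the Bergman kernel of $T_a(D)$ on the diagonal lies between two positive constants for $|z|<2s$. For $|z|<s$ its logarithm has bounded gradient, by Cauchy's estimates. The Levi form of this logarithm is uniformly positive there, because the Bergman metric dominates the Carath\'eodory metric \cite{JP}.

Let $K$ be the Bergman kernel of $D$ on the diagonal. For small $\e>0$ it follows that $h=K^{-\e}$ satisfies the hypothesis of Lemma \ref{chain}, with $B_a=\{|T_a|<s\}$. Moreover $K\leq C\delta^{-2n}$ and, by convexity, $\delta^{-1}\leq Ce^{2k_D(o,\cdot)}$.

Suppose that $v-u>\e'>0$ at some point. Lemma \ref{chain} gives points $z_j$ and $\tau>0$ with
\[
v(z_j)-u(z_j)>\e',\qquad k_D(z_j,z_{j+1})\leq1,\qquad d_j:=k_D(o,z_j)\geq2\tau j-C.
\]
For infinitely many $j$ we therefore have $d_i\geq d_j+\tau(i-j)$ for all $i\geq j$.

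By Zimmer's theorem \cite{Zi}, $(D,k_D)$ is Gromov hyperbolic. Let $(\cdot|\cdot)$ be the Gromov product with base $o$. For small $\beta>0$ the chain inequality in hyperbolic spaces \cite[\S5]{Va} gives, for these $j$ and all $i>j$,
\[
e^{-\beta(z_j|z_i)}\leq C\sum_{l=j}^{i-1}e^{-\beta(z_l|z_{l+1})}\leq C\sum_{l\geq j}e^{-\beta d_l}\leq Ce^{-\beta d_j}.
\]
That is, $k_D(z_j,z_i)-d_i+d_j\leq C$. Let $q\in\de D$ be a cluster point of $(z_i)$. Then $b_q(z_j)+d_j\leq C$. So these $z_j$ lie in one admissible region at $q$, and they tend to $q$. This contradicts the hypothesis.

The last assertion follows as in the implication from (2) to (1) in Theorem \ref{unique}.
\end{proof}

\end{document}
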